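\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black,urlcolor=blue]{hyperref}
\usepackage{microtype}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\Or}{\overline{\rho}}
\renewcommand{\Pr}[1]{\operatorname{\mathbf{Pr}}\left[#1\right]}
\newcommand{\Ex}[1]{\operatorname{\mathbf{E}}\left[#1\right]}
\newcommand{\vol}[1]{\operatorname{\mathtt{vol}}(#1)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{obs}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{rem}[theorem]{Remark}

\title{A Short Analysis of Asynchronous Rumor Spreading\\ in Dynamic Networks}
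\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In asynchronous rumor spreading, each of $n$ nodes calls a random neighbor at
the ticks of a Poisson clock of rate $1$, and a call between an informed and an
uninformed node passes the rumor on. Pourmiri and Mans proved that in a dynamic
network $\G=\{G^{(t)}\}_{t=0}^\infty$, with probability at least $1-n^{-c}$, all
nodes are informed once $\sum_t\Phi(G^{(t)})\rho(G^{(t)})$ reaches $C\log n$.
Here $\Phi$ is the conductance, $\rho$ is the diligence, and $C\approx76c+151$.

We give a half-page proof of this theorem, with $C=2c+6$. It rests on one
inequality: whatever the informed set is, a random call multiplies the ratio of
uninformed to informed nodes by at most $1-\Phi\rho/(2n)$ in expectation. The
proof needs no phases, Poisson tail estimates or union bounds, and it allows the
graphs to be chosen adaptively. Replacing the ratio by other potentials gives
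equally short proofs of the bound in terms of absolute diligence and of the
$\Oh(\log n/\Phi)$ bound for arbitrary static networks.
\end{abstract}

\section{Introduction}\label{sec:intro}

Rumor spreading is a way to broadcast a message without any knowledge of the
network: nodes repeatedly call random neighbors, and after a call both parties
know the rumor if either knew it before. This rule, called push-pull, goes back
to the work of Demers et al.~\cite{DGH87} on replicated databases. Its
performance is measured by the \emph{spread time}, the time needed to inform
every node with high probability. When the calls are made in synchronous rounds
on a static $n$-node graph of conductance $\Phi$, the spread time is
$\Oh(\log n/\Phi)$~\cite{CGLP18}. In the asynchronous model of Boyd et
al.~\cite{BGPS06} there are no rounds, and each node calls at the ticks of its
own Poisson clock.

Pourmiri and Mans~\cite{PM20} studied the asynchronous algorithm in a
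\emph{dynamic evolving network} $\G=\{G^{(t)}\}_{t=0}^\infty$. The graphs
$G^{(t)}$ share a node set $V$ of size $n$, and calls made in the time interval
$[t,t+1)$ follow the edges of $G^{(t)}$. They showed that conductance alone no
longer controls the spread time, introduced a second parameter called diligence,
and bounded the spread time in terms of the product of the two. This paper gives
a simpler proof of that bound.

\subsection{Our Contribution}

Let $G=(V,E)$ be a connected graph with degrees $d_u$. For $S\subseteq V$, write
$\vol{S}=\sum_{u\in S}d_u$, and let $E(S,\overline S)$ be the set of edges with
exactly one end in $S$. The \emph{conductance} and the \emph{diligence} of $G$
are
\begin{equation}\label{eq:def}
\Phi(G)=\min_S\frac{|E(S,\overline S)|}{\vol{S}},\qquad
\rho(G)=\min_S\ \min_{\{u,v\}\in E(S,\overline S)}
\frac{\vol{S}}{|S|}\max\left\{\frac1{d_u},\frac1{d_v}\right\},
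\end{equation}
where $S$ ranges over the sets with $0<\vol{S}\le\vol{V}/2$. For a disconnected
graph both are $0$. We prove the following.

\begin{theorem}\label{thm:main}
Let $\G=\{G^{(t)}\}_{t=0}^\infty$ be a dynamic evolving network on $n\ge2$
nodes, one of which knows a rumor at time $0$. Let $c>0$ and $C\ge2c+6$, and put
\[
T=\min\left\{t:\sum_{p=0}^t\Phi(G^{(p)})\,\rho(G^{(p)})\ge C\log n\right\}.
\]
With probability at least $1-n^{-c}$, the asynchronous algorithm informs every
node by time $T$.
\end{theorem}

The main theorem of Pourmiri and Mans \cite[Theorem 1.1]{PM20} is the case $c>1$
and $C=(10c+20)/(1/2-1/\e)$. Our constant is within a factor $4$ of the best
possible for these $c$ (Remark~\ref{rem:star}). In all our theorems, each graph
may be chosen by an adversary who has watched the algorithm so far.

The proof follows a single quantity. With $I$ informed and $U$ uninformed nodes,
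it is
\[
X=U/I,
\]
the \emph{odds} that a random node is uninformed. Let $S$ be the informed or the
uninformed set, whichever has smaller volume. A random call informs a new node
with probability at least $\Phi\rho|S|/n$. When it does, $X$ loses at least a
fraction $1/(2|S|)$ of its value. The two factors $|S|$ cancel, so one estimate
holds from the first call to the last.

The same argument works with other potentials, and we give two examples. Neither
is needed for Theorem~\ref{thm:main}. The first is the other upper bound of
Pourmiri and Mans \cite[Theorem 1.3]{PM20}, which uses the \emph{absolute
diligence} $\Or(G)=\min_{\{u,v\}\in E}\max\{1/d_u,1/d_v\}$ (taken to be $0$ if
$G$ has no edges).

\begin{theorem}\label{thm:abs}
Let $\G$ be as in Theorem~\ref{thm:main}. With probability at least
$1-(2/\e)^n$, every node is informed by time
\[
T_{abs}=\min\left\{t:\sum_{p=0}^t\lceil\Phi(G^{(p)})\rceil\,\Or(G^{(p)})\ge2n\right\}.
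\]
\end{theorem}

The second shows that diligence can be dropped when the degree of each node
changes little over time.

\begin{theorem}\label{thm:cond}
Let $\G$ and $c$ be as in Theorem~\ref{thm:main}. Suppose that the degree of each
node $u$ always lies in a fixed interval $[\delta_u,\Delta_u]\subseteq[1,n-1]$,
and let $M=\max_u\Delta_u/\delta_u$. With probability at least $1-n^{-c}$, every
node is informed by time
\[
\min\left\{t:\sum_{p=0}^{t-1}\Phi(G^{(p)})\ge(c+4)M\log n\right\}.
\]
In particular, time $\lceil(c+4)\log n/\Phi(G)\rceil$ suffices in any connected
static graph $G$.
\end{theorem}

We do not revisit the lower bound constructions of \cite{PM20}.

\subsection{Related works}

The proof in \cite{PM20} starts from a lower bound on the rate at which calls
cross the cut between informed and uninformed nodes (Inequality~(3) there). That
estimate is due to Pourmiri and Mans, and we rederive it from the definitions at
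the start of Lemma~\ref{lem:key}. They then divide the execution into two phases,
before and after $n/2$ nodes are informed, and each phase into $\Theta(\log n)$
stages. A stage is analyzed with a non-homogeneous Poisson process and a Poisson
tail estimate. Each stage receives its own time budget, and the stages are
combined by union bounds and two geometric series. We replace all of these steps
by the one-line inequality~\eqref{eq:drop} and one supermartingale. The same
authors later gave a further upper bound for general dynamic graphs~\cite{MP21},
by a technique that their abstract describes as based on differential equations.

The closest earlier argument that we know is that of Mosk-Aoyama and
Shah~\cite{MS08}, for static networks with a doubly stochastic calling matrix.
They too work call by call, but in two phases. They build a supermartingale from
$1/I$ until half of the nodes are informed, and then show that $U$ shrinks in
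expectation. Our potential is the product of their two. What we add is the
observation that this product contracts in every state. Hence there is no random
halfway time at which to stop and restart the analysis, and changes of the graph
cause no extra work.

Other ingredients are also familiar. The odds are the classical substitution for
the logistic equation: if $x'=ax(1-x)$, then $(1-x)/x$ decays like $\e^{-at}$. A
single potential serves for both small and large sets in the evolving set method
for mixing times~\cite{MP05,Mon06}. Turning an expected contraction into a tail
bound is the standard multiplicative drift argument~\cite{DJW12,DG13}.

For the synchronous algorithm in dynamic networks, Giakkoupis, Sauerwald and
Stauffer~\cite{GSS14} showed that a total conductance of order $M\log n$
suffices. Theorem~\ref{thm:cond} is the asynchronous counterpart of their bound.
Up to the constant, its static case already follows from \cite{CGLP18} and the
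comparison of the two algorithms by Giakkoupis, Nazari and Woelfel~\cite{GNW16}.
Out, Rivera, Sauerwald and Sylvester~\cite{ORSS24} analyze a broad class of
round-based processes on dynamic regular graphs, with separate theorems for the
growth of $I$ and the decay of $U$.

\paragraph{Outline}
Section~\ref{sec:not} fixes the model. Section~\ref{sec:main} contains the proof
of Theorem~\ref{thm:main}. Theorems~\ref{thm:abs} and~\ref{thm:cond} follow in
Sections~\ref{sec:abs} and~\ref{sec:cond}.

\section{Notations and Preliminaries}\label{sec:not}

Graphs are simple, logarithms are natural, and $t$ and $p$ are non-negative
integers. The sets of informed and uninformed nodes at time $t$ are $\I_t$ and
$\U_t$, of sizes $I_t$ and $U_t$. We omit the subscript when discussing a single
call.

\begin{definition}[The Asynchronous Algorithm]
At time $0$ one node is informed. The nodes have independent Poisson clocks of
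rate $1$. A node whose clock ticks during $[t,t+1)$ calls a uniformly random
neighbor in $G^{(t)}$; the call of an isolated node has no effect. If one party
to a call is informed, then both are informed afterwards. The graph $G^{(t)}$ may
depend on everything that happened before time $t$, but not on later ticks and
choices. We write $\F_t$ for the history up to time $t$, including $G^{(t)}$.
\end{definition}

The deadlines in our theorems may thus be random, and they are infinite if the
relevant sum never reaches its threshold. The algorithm \emph{fails} if the
deadline is finite and some node is uninformed at that time. Each theorem bounds
the probability of failure.

A \emph{random call} in a graph is a call from a uniformly random node to a
uniformly random neighbor. It uses a given edge $\{u,v\}$ with probability
\begin{equation}\label{eq:edge}
\frac1n\left(\frac1{d_u}+\frac1{d_v}\right).
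\end{equation}
As in \cite{BGPS06}, we merge the $n$ clocks into one Poisson clock of rate $n$,
each tick of which belongs to an independent uniformly random node. So, given
$\F_t$, the number of calls in $[t,t+1)$ is Poisson with mean $n$, and given also
this number, they are independent random calls in $G^{(t)}$.

We always have $\Phi(G)\le1$ and $\rho(G)\le1$: in \eqref{eq:def}, let $S$
consist of one node of minimum degree. Our only other tool is Markov's
inequality, in its form for supermartingales.

\begin{lem}[Ville's inequality \cite{Vil39}]\label{lem:ville}
If $Z_0,Z_1,\ldots$ is a non-negative supermartingale and $z>0$, then
$\Pr{Z_t\ge z\text{ for some }t}\le\Ex{Z_0}/z$.
\end{lem}

\begin{proof}
Let $\sigma$ be the first $t$ with $Z_t\ge z$. The process stopped at $\sigma$ is
again a supermartingale, so
$z\Pr{\sigma\le t}\le\Ex{Z_{\min\{\sigma,t\}}}\le\Ex{Z_0}$. Let $t\to\infty$.
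\end{proof}

\section{The Spread Time in Terms of Conductance and Diligence}\label{sec:main}

We first determine what one call does to the odds.

\begin{lem}\label{lem:key}
Fix a graph $G$ on $V$ and a nonempty informed set $\I$. Let $X=U/I$, and let
$X'$ be the value of this ratio after one random call in $G$. Then
\[
\Ex{X'}\le\left(1-\frac{\Phi(G)\rho(G)}{2n}\right)X.
\]
\end{lem}

\begin{proof}
Since $X'\le X$ always holds, we may assume that $G$ is connected and $U\ge1$.
Let $S$ be whichever of $\I$ and $\U$ has smaller volume (either one in case of a
tie). By \eqref{eq:def}, at least $\Phi(G)\vol{S}$ edges join $\I$ to $\U$, and
each of them satisfies $1/d_u+1/d_v\ge\rho(G)|S|/\vol{S}$. So by \eqref{eq:edge},
the call uses one of these edges with probability at least
$\Phi(G)\rho(G)|S|/n$. In that case one more node is informed, and
\begin{equation}\label{eq:drop}
\frac{X'}{X}=\left(1-\frac1U\right)\left(1-\frac1{I+1}\right)\le1-\frac1{2|S|}.
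\end{equation}
Here the first factor gives the bound if $S=\U$, and the second gives it if
$S=\I$, because $I+1\le2I$. Therefore
\[
\Ex{X-X'}\ge\frac{\Phi(G)\rho(G)|S|}{n}\cdot\frac{X}{2|S|}
=\frac{\Phi(G)\rho(G)}{2n}\,X.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $X_t=U_t/I_t$, $a_t=\Phi(G^{(t)})\rho(G^{(t)})$ and $A_t=\sum_{p<t}a_p$.
Condition on the number $j$ of calls in $[t,t+1)$ and apply Lemma~\ref{lem:key}
to each call in turn. This gives
\begin{equation}\label{eq:step}
\Ex{X_{t+1}\mid\F_t}\le\sum_{j=0}^\infty\frac{\e^{-n}n^j}{j!}
\left(1-\frac{a_t}{2n}\right)^jX_t=\e^{-a_t/2}X_t.
\end{equation}
As $\F_t$ determines $A_{t+1}=A_t+a_t$, the process $Z_t=\e^{A_t/2}X_t$ is a
non-negative supermartingale, with $Z_0=n-1$.

Suppose that the algorithm fails. Then $X_T\ge1/n$. Also
$A_T\ge C\log n-a_T\ge(2c+4)\log n$, since $a_T\le1\le2\log n$. Hence
$Z_T\ge n^{c+1}$. By Lemma~\ref{lem:ville}, this has probability at most
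$(n-1)/n^{c+1}<n^{-c}$.
\end{proof}

\begin{rem}\label{rem:star}
No constant $C<c+1$ works in Theorem~\ref{thm:main}. Since $T$ is non-decreasing
in $C$, it is enough to consider $1<C<c+1$. Take a static star with the rumor at
its center. Here $\Phi=\rho=1$, so $T\le C\log n$. The $n-1$ leaves are informed
at independent exponential times of rate $n/(n-1)$. Thus the algorithm fails with
probability at least $1-(1-n^{-Cn/(n-1)})^{n-1}=(1+o(1))n^{1-C}$, which exceeds
$n^{-c}$ for large $n$.
\end{rem}

\section{The Spread Time in Terms of Absolute Diligence}\label{sec:abs}

For the two remaining theorems, we record what the last proof gives for a general
potential.

\begin{obs}\label{obs:general}
Let $X\ge0$ be a function of the informed set, with initial value $X_0$, such
that $X\ge x>0$ whenever some node is uninformed. Suppose that for each graph $G$
that can occur in $\G$ there is a number $b(G)\in[0,1]$ such that, from every
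nonempty informed set, a random call in $G$ gives $\Ex{X'}\le(1-b(G)/n)X$. Then,
for every $L$,
\[
\Pr{U_t\ge1\text{ and }\sum_{p<t}b(G^{(p)})\ge L\text{ for some }t}
\le\frac{X_0}{x}\,\e^{-L}.
\]
\end{obs}

\begin{proof}
By \eqref{eq:step} with $b(G^{(t)})$ in place of $a_t/2$, the process
$X_t\exp\bigl(\sum_{p<t}b(G^{(p)})\bigr)$ is a non-negative supermartingale.
Apply Lemma~\ref{lem:ville} with $z=x\e^L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:abs}]
Take $X=2^U-1$, so that $X_0<2^{n-1}$ and $x=1$. If $G$ is connected and $U\ge1$,
then some edge joins $\I$ to $\U$. By \eqref{eq:edge}, a random call uses this
edge with probability at least $\Or(G)/n$, and then $X'\le X/2$. Since $X$ never
increases, Observation~\ref{obs:general} applies with
$b(G)=\lceil\Phi(G)\rceil\Or(G)/2\le1/2$. If $T_{abs}$ is finite, then
$\sum_{p<T_{abs}}b(G^{(p)})\ge n-1/2$. So the algorithm fails with probability at
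most $2^{n-1}\e^{-n+1/2}<(2/\e)^n$.
\end{proof}

\section{The Spread Time in Terms of Conductance Alone}\label{sec:cond}

Here we use the odds again, but give node $u$ the weight $\Delta_u$.

\begin{proof}[Proof of Theorem~\ref{thm:cond}]
Let $w(S)=\sum_{u\in S}\Delta_u$ and $X=w(\U)/w(\I)$. Then $X_0\le n^2$, and
$X\ge n^{-2}$ whenever $U\ge1$. We claim that Observation~\ref{obs:general}
applies with $b(G)=\Phi(G)/M$. The theorem then follows by taking
$L=(c+4)\log n$.

As in Lemma~\ref{lem:key}, we may assume that $G$ is connected and $U\ge1$, and
we let $S$ be whichever of $\I$ and $\U$ has smaller volume in $G$. Consider an
edge $\{u,v\}$ with $u\in\I$ and $v\in\U$, and put
$r=1/d_u+1/d_v\ge1/\Delta_u+1/\Delta_v$. A random call uses this edge with
probability $r/n$, and then
\[
\frac{X'}{X}=\left(1-\frac{\Delta_v}{w(\U)}\right)
\left(1-\frac{\Delta_v}{w(\I)+\Delta_v}\right)\le1-\frac1{r\,w(S)}.
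\]
If $S=\U$, the first factor gives the bound, because $\Delta_v\ge1/r$. If $S=\I$,
the second factor gives it, because $\Delta_u\le w(\I)$ implies
\[
\frac{w(\I)+\Delta_v}{\Delta_v}\le\frac{w(\I)}{\Delta_v}+\frac{w(\I)}{\Delta_u}
\le r\,w(\I).
\]
So each edge of the cut contributes at least $X/(n\,w(S))$ to $\Ex{X-X'}$. There
are at least $\Phi(G)\vol{S}$ such edges, and $w(S)\le M\vol{S}$. Hence
$\Ex{X-X'}\ge\Phi(G)X/(Mn)$, as claimed.
\end{proof}

\end{document}
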